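\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\begin{abstract}
Gr\"ochenig, Romero, and St\"ockler proved that weighted Beurling density
one is the threshold for sampling with derivatives in the shift-invariant
space generated by a totally positive function of Gaussian type or by the
hyperbolic secant. We give a short, self-contained proof by real-variable
calculus. A single divided difference isolates each coefficient of a
function up to a small multiple of the other coefficients, and the sampling
inequality follows for all $p$ at once. The proof needs no complex
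analysis, no weak limits, no Wiener-type lemma, and no density theory of
frames.
\end{abstract}

\title[An elementary proof for sampling with derivatives]
{An elementary proof of the sharp density theorem for sampling with
derivatives in shift-invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and results}

Sampling with derivatives, or Hermite sampling, asks when a function is
stably determined by its values and a few of its derivatives on a discrete
set. A standard signal model for this question is the shift-invariant space
\[
V^p(g)=\Big\{f=\sum_{k\in\bZ}c_k\,g(\cdot-k):\ c\in\ell^p(\bZ)\Big\}
\subseteq L^p(\bR),\qquad 1\le p\le\infty .
\]
It has one degree of freedom per unit length, so one may hope that slightly
more than one measurement per unit length is enough, whether the
measurements are values or derivatives. This is known to be true when $g$
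is \emph{totally positive of Gaussian type}, which means that
$\hat g(\xi)=\int g(x)e^{-2\pi ix\xi}\,dx$ has the form
\begin{equation}\label{eq:tp}
\hat g(\xi)=e^{-\gamma\xi^2}\prod_{j=1}^n(1+2\pi i\delta_j\xi)^{-1},
\qquad \gamma>0,\quad \delta_j\in\bR,\quad n\ge0 .
\end{equation}

The measurements are described by a set $\Lambda\subseteq\bR$ and a
multiplicity function $m:\Lambda\to\bN=\{1,2,\dots\}$. We write
\[
Sf=\big(f^{(j)}(\lambda)\big)_{\lambda\in\Lambda,\ 0\le j<m(\lambda)}
\]
for the samples of $f$, and call $(\Lambda,m)$ a \emph{sampling set} for
$V^p(g)$ if, for some $A,B>0$,
\begin{equation}\label{eq:samp}
A\|f\|_p\le\|Sf\|_p\le B\|f\|_p,\qquad f\in V^p(g).
\end{equation}
An interval $I$ carries $m(I)=\sum_{\lambda\in\Lambda\cap I}m(\lambda)$
measurements, and the weighted lower Beurling density is
\[
D^-(\Lambda,m)=\liminf_{r\to\infty}\ \inf_{x\in\bR}
\frac{m([x-r,x+r])}{2r}.
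\]
The set $\Lambda$ is \emph{separated} if there is $\sigma>0$ such that
distinct points of $\Lambda$ have distance at least $\sigma$.

The subject of this paper is the main theorem of Gr\"ochenig, Romero, and
St\"ockler \cite[Theorem~1.1]{GRS20}.

\begin{tm}\label{th:tp}
Suppose that $g$ satisfies \eqref{eq:tp}, that $\Lambda$ is separated, and
that $m$ is bounded.

(i) If $D^-(\Lambda,m)>1$, then \eqref{eq:samp} holds for all
$p\in[1,\infty]$.

(ii) If \eqref{eq:samp} holds for some $p\in[1,\infty]$, for instance for
$p=2$, then $D^-(\Lambda,m)\ge1$.
\end{tm}

One additional computation yields the companion result
\cite[Theorem~1.2]{GRS20}.

\begin{tm}\label{th:sech}
Theorem~\ref{th:tp} remains true for $g(x)=\sech(ax)$, $a>0$.
\end{tm}

The theorems are not new; our contribution is the proof. The case
$m\equiv1$ goes back to \cite{GRS18}. The argument in \cite{GRS20} passes
between different values of $p$ by Sj\"ostrand's version of Wiener's lemma
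\cite{Sj95}, and reduces sampling to uniqueness by Beurling's weak limits,
extended to vector-valued spaces. It then settles uniqueness by analytic
continuation, Jensen's formula, and Rolle's theorem. Part (ii) is taken
from the density theory of localized frames \cite{BCHL06}.

For point samples there are now other approaches. Baranov, Belov, and
Gr\"ochenig \cite{BBG22} treat the Gaussian through complete interpolating
sequences in small Fock spaces, and \cite{BB23,UZ24} treat the hyperbolic
secant and related generators, also by complex analysis. For general
totally positive generators, de Dios Pont, Gr\"ochenig, Liehr,
Shafkulovska, and Taylor \cite{DGLST26} use Fredholm theory to determine
the Gabor frame set and to prove a Kadets-type theorem, and Krishtal and Wu
\cite{KW26} construct stable interpolation nodes. These last two results
concern special nodes rather than arbitrary sets of density greater than
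one. As far as we know, the argument of \cite{GRS20} has remained the only
proof of Theorem~\ref{th:tp} in full generality.

We estimate the coefficients of $f$ directly, in three steps.

(i) For $g(x)=e^{-ax^2}$ and $w=e^{-2ax}$ one has
\[
e^{ax^2}w^{q-1}f(x)=\sum_k c_ke^{-ak^2}w^{q-1-k}.
\]
Take the divided difference in the variable $w$ at $q$ sampling points
$y_1,\dots,y_q$ lying somewhat to the right of the origin. It reproduces
$c_0$, annihilates $c_1,\dots,c_{q-1}$, and damps the $c_k$ with $k<0$. The
first remaining coefficient, $c_q$, receives a factor of modulus
$\exp(-aq^2+2a\sum y_i)$. For points of density $1/\theta$ we have
$2\sum y_i\approx\theta q^2$, so this factor is tiny when $\theta<1$. This
is the source of the critical density.

(ii) The estimates of step (i) allow the nodes to cluster or to coincide.
They therefore cover derivatives, and they also apply to the nodes produced
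by Rolle's theorem when a general $g$ is reduced to the Gaussian.

(iii) The outcome is an inequality
\[
|c_k|\le C\cdot(\text{largest sample near }k)
+\sum_{l\ne0}\eps_l|c_{k+l}|,\qquad \sum_{l\neq0}\eps_l\le\tfrac12 .
\]
Taking $\ell^p$-norms gives sufficiency for every $p$. Necessity is a count
of dimensions.

Several ingredients are borrowed. The reduction to the Gaussian by Rolle's
theorem is from \cite[Lemma~5.1]{GRS18} and \cite{GRS20}. The exponential
change of variable is the starting point of \cite{BBG22,BB23}. Recovering
each coefficient from finitely many samples is the strategy of \cite{GS13}
for totally positive functions of finite type. The dimension count is a
simple variant of the classical comparison arguments \cite{La67,RS95}. What
we believe to be new is the use of one divided difference to obtain
diagonal dominance at every density above one
(Proposition~\ref{prop:key}), and the resulting local inequality
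(Proposition~\ref{prop:local}). No result of the papers just mentioned is
used in the proofs. We rely only on Schur's test and on three textbook
properties of divided differences, which are recalled below.

Section~2 contains the upper bounds and the necessary density condition.
Section~3 estimates the divided differences of the shifted generators.
Both theorems are proved in Section~4, and Section~5 records a consequence
for Gabor frames. A reader interested only in Theorem~\ref{th:tp} can skip
Sections~3.3 and~5.

\section{Shift-invariant spaces and sampling with multiplicities}

\subsection{The generators}
From now on $g$ is a real-valued Schwartz function such that
\begin{equation}\label{eq:L}
Lg=\phi,\qquad
L=\prod_{j=1}^n\Big(I+\delta_j\frac{d}{dx}\Big),\qquad
\delta_j\in\bR\setminus\{0\},
\end{equation}
where $\phi(x)=e^{-ax^2}$ or $\phi(x)=\sech(ax)$ with $a>0$.
Theorem~\ref{th:sech} is the case $n=0$, $\phi=\sech(a\,\cdot)$. If $g$
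satisfies \eqref{eq:tp}, then $\hat g$ is a Schwartz function with
$\hat g(-\xi)=\overline{\hat g(\xi)}$, and
$\widehat{Lg}(\xi)=e^{-\gamma\xi^2}$. Hence \eqref{eq:L} holds with
$a=\pi^2/\gamma$, after we discard the factors with $\delta_j=0$ and
multiply $g$ by a constant.

For a bounded sequence $c$ we always write $f=\sum_kc_kg(\cdot-k)$. This
series converges locally uniformly together with all its derivatives, so
\begin{equation}\label{eq:Lf}
Lf=\sum_kc_k\,\phi(\cdot-k).
\end{equation}
Throughout, $\Lambda$ has separation at least $\sigma>0$, and $m\le N$. The
letter $C$ denotes constants that never depend on $c$ or $p$.

\subsection{Upper bounds}
The map $c\mapsto Sf$ has the matrix
$\big(g^{(j)}(\lambda-k)\big)_{(\lambda,j),k}$. For $r\ge0$, let $E_r$ be
this matrix with all entries for which $|\lambda-k|<r$ replaced by zero.

\begin{lemma}\label{lem:upper}
There is $C=C(g,\sigma,N)$ such that, for $1\le p\le\infty$,
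\[
\|f\|_p\le C\|c\|_p,\qquad \|Sf\|_p\le C\|c\|_p,\qquad
\|E_rc\|_p\le\frac{C}{1+r}\|c\|_p .
\]
\end{lemma}

\begin{proof}
We have $|g^{(j)}(x)|\le C(1+|x|)^{-2}$ for $j<N$, and both $\Lambda$ and
$\bZ$ are separated. The absolute row and column sums of $E_r$ are thus at
most $C/(1+r)$, and Schur's test gives the third bound. The second is the
case $r=0$. The first is Schur's test for the kernel $g(x-k)$.
\end{proof}

\subsection{Necessary density conditions}

\begin{prop}\label{prop:nec}
If, for some $p$ and $K$, we have $\|c\|_p\le K\|Sf\|_p$ for all
$c\in\ell^p(\bZ)$, then $D^-(\Lambda,m)\ge1$.
\end{prop}

\begin{proof}
Choose $r$ such that $K\|E_r\|_{\ell^p\to\ell^p}<1$. We claim that
$m([s,t])\ge t-s-2r-1$ for all $s<t$, which implies the assertion.
Otherwise $[s+r,t-r]$ contains more than $m([s,t])$ integers. By linear
algebra there is $c\ne0$, supported on these integers, such that all
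samples of $f$ in $[s,t]$ vanish. The other samples are taken at distance
at least $r$ from the support of $c$. Hence
$\|c\|_p\le K\|Sf\|_p\le K\|E_rc\|_p<\|c\|_p$, a contradiction.
\end{proof}

\section{Divided differences in shift-invariant spaces}

\subsection{Divided differences}
We say that a smooth function \emph{vanishes on} a finite list of points if
each point that is listed $\mu$ times is a zero of order at least $\mu$.

Let $w_1,\dots,w_q>0$, with repetitions allowed, and let $F$ be real-valued
and smooth near their convex hull $H$. There is a unique polynomial $P$ of
degree less than $q$ such that $F-P$ vanishes on this list. Its coefficient
of $w^{q-1}$ is the divided difference $[w_1,\dots,w_q]F$. It is linear in
$F$ and has the following standard properties, see e.g.\ \cite{dB05}.
\begin{itemize}
\item[(a)] It is zero if $F$ vanishes on the list, or if $F$ is a
polynomial of degree less than $q-1$.
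\item[(b)] It equals $F^{(q-1)}(\xi)/(q-1)!$ for some $\xi\in H$.
\item[(c)] $[w_1,\dots,w_q]\,(z-w)^{-1}=\prod_i(z-w_i)^{-1}$ for
$z\in\bR\setminus H$.
\end{itemize}
Indeed, (a) is clear, (b) is Rolle's theorem for $F-P$, and in (c) one has
$P(w)=\big(1-\prod_i\frac{w-w_i}{z-w_i}\big)/(z-w)$. By (b), a divided
difference may be applied termwise to a series that converges in
$C^{q-1}(H)$. Expanding (c) in powers of $1/z$ and of $z$, we obtain for
$s\ge0$
\begin{equation}\label{eq:powers}
\begin{aligned}
{}[w_1,\dots,w_q]\,w^{q-1+s}&=h_s(w_1,\dots,w_q),\\
{}[w_1,\dots,w_q]\,w^{-1-s}&=\frac{(-1)^{q-1}}{w_1\cdots w_q}\,
h_s(w_1^{-1},\dots,w_q^{-1}).
\end{aligned}
\end{equation}
Here $h_s$ is the sum of all monomials of degree $s$. For positive
arguments, $0<h_s(t_1,\dots,t_q)\le(t_1+\dots+t_q)^s$.

We now substitute
\[
w=e^{-2ax},\qquad w_i=e^{-2ay_i},
\]
where $y=(y_1,\dots,y_q)$ is a list of real numbers. For a real-valued
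$F\in C^\infty(\bR)$, let $\Delta_yF$ be the divided difference at
$w_1,\dots,w_q$ of $F$, regarded as a function of $w$. By (a),
$\Delta_yF=0$ if $F$ vanishes on $y$. By (b) and the chain rule,
\begin{equation}\label{eq:cont}
|\Delta_yF|\le C(a,q,R)\,\max_{j<q}\,\max_{[0,R]}|F^{(j)}|
\qquad\text{if all }y_i\in[0,R].
\end{equation}

The next proposition is the core of the paper.

\begin{prop}\label{prop:key}
Let $\phi$ be as in \eqref{eq:L}, $0<\theta<1$, and $b\ge0$. There exist
$q\in\bN$, a real-valued $\rho\in C^\infty(\bR)$, and numbers $\eps_k\ge0$
with $\sum_{k\ne0}\eps_k\le\frac12$ that have the following property.
Whenever
\begin{equation}\label{eq:nodes}
\sqrt q\le y_i\le\sqrt q+\theta i+b,\qquad i=1,\dots,q,
\end{equation}
the numbers $T_k=\Delta_y\big(\rho\,\phi(\cdot-k)\big)$ satisfy
\[
|T_0|\ge1\qquad\text{and}\qquad|T_k|\le\eps_k\quad(k\ne0).
\]
\end{prop}

Put $\eta=(1-\theta)/2$ and $\tau_q=qe^{-2a\sqrt q}$, and note that
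$\tau_q\to0$ as $q\to\infty$. Condition \eqref{eq:nodes} gives
$\max_iy_i\le\theta q+o(q)$ and $2\sum_iy_i\le\theta q^2+o(q^2)$. Since
$\theta<1-\eta$, there is $q_0=q_0(a,\theta,b)$ such that for $q\ge q_0$
\begin{equation}\label{eq:w}
\sum_iw_i\le\tau_q\le1,\qquad
\sum_iw_i^{-1}\le e^{2aq},\qquad
\prod_iw_i^{-1}\le e^{a(1-\eta)q^2}.
\end{equation}
This is all that we shall use about the nodes.

\subsection{The Gaussian}

\begin{proof}[Proof of Proposition~\ref{prop:key} for $\phi(x)=e^{-ax^2}$]
Let $q\ge q_0$ and $\rho(x)=e^{ax^2}w^{q-1}$. Then
\[
\rho(x)\phi(x-k)=e^{-ak^2}w^{q-1-k}.
\]
Thus $T_0=1$ and $T_1=\dots=T_{q-1}=0$. By \eqref{eq:powers} and
\eqref{eq:w},
\begin{align*}
|T_{-s}|&\le e^{-as^2}\tau_q^s\le\tau_q\,e^{-as^2},&&s\ge1,\\
|T_{q+s}|&\le e^{-a(q+s)^2}\,e^{a(1-\eta)q^2}\,e^{2aqs}
=e^{-a\eta q^2}e^{-as^2},&&s\ge0 .
\end{align*}
Take these bounds as the $\eps_k$, with $\eps_1=\dots=\eps_{q-1}=0$. Their
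sum is at most $(\tau_q+e^{-a\eta q^2})\sum_{s\ge0}e^{-as^2}$, which is
less than $\frac12$ for large $q$.
\end{proof}

\subsection{The hyperbolic secant}

\begin{proof}[Proof of Proposition~\ref{prop:key} for $\phi(x)=\sech(ax)$]
Put $v_k=e^{-2ak}$ and $\kappa=\prod_{l\ge1}(1-v_l)>0$. Choose $r\in\bN$
with $\kappa^2e^{2ar-1}\ge1$ and $\sum_{|k|>r}e^{-a|k|}\le\frac12$, and
then $q\ge q_0$ with $\eta q\ge2r+1$. The set
$J=\{-r,\dots,q-1-r\}\setminus\{0\}$ has $q-1$ elements and contains all
$k$ with $0<|k|\le r$. Let
\[
Q(w)=\prod_{l\in J}(w+v_l),\qquad \rho(x)=\tfrac12e^{ax}Q(w).
\]
Then $\rho(x)\phi(x-k)=e^{-ak}Q(w)/(w+v_k)$. The quotient $Q(w)/(w+v_k)$
differs from $Q(-v_k)/(w+v_k)$ by a polynomial of degree $q-2$, so (a) and
(c) give
\[
|T_k|=e^{-ak}\,\frac{\prod_{l\in J}|v_l-v_k|}{\prod_{i=1}^q(v_k+w_i)} .
\]
For $k\in J$ this is zero. For $k<-r$ we have $v_l<v_k$ for all $l\in J$,
so $|T_k|\le e^{-ak}/v_k=e^{-a|k|}$. For $k\ge q-r$ we have $v_k<v_l$ for
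all $l\in J$. Since $2\sum_{l\in J}l=q(q-1-2r)$, \eqref{eq:w} yields
\[
|T_k|\le e^{-ak}\prod_{l\in J}v_l\prod_iw_i^{-1}
\le e^{-ak}e^{-aq(\eta q-2r-1)}\le e^{-a|k|}.
\]
For $k=0$ the denominator is at most $e^{\sum w_i}\le e$, and the numerator
is
\[
\prod_{l=1}^re^{2al}(1-v_l)\prod_{l=1}^{q-1-r}(1-v_l)\ge\kappa^2e^{2ar}.
\]
Hence $|T_0|\ge1$. We may take $\eps_k=e^{-a|k|}$ for $|k|>r$ and
$\eps_k=0$ otherwise.
\end{proof}

\subsection{Transference of zeros}
We need Rolle's theorem for the operator $L$, with control on the position
of the new zeros.

\begin{lemma}\label{lem:rolle}
If a real-valued $F\in C^\infty(\bR)$ vanishes on
$x_1\le\dots\le x_{q+n}$, then $LF$ vanishes on a list
$y_1\le\dots\le y_q$ with $x_i\le y_i\le x_{i+n}$.
\end{lemma}

\begin{proof}
By induction it suffices to treat $n=1$. Then
$LF=\delta_1e^{-x/\delta_1}G'$, where $G=e^{x/\delta_1}F$ vanishes on the
same list as $F$. If $x_i<x_{i+1}$, let $y_i$ be a zero of $G'$ strictly
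between these points. If $x_i=x_{i+1}$, let $y_i=x_i$. Points of the first
kind occur once in the new list. A point that occurs $\mu$ times in the old
list occurs $\mu-1$ times in the new one, and is a zero of $G'$ of at least
that order.
\end{proof}

\section{Proof of the sampling theorems}

We use the density hypothesis in the following form: for some $0<\theta<1$
and $b\ge0$,
\begin{equation}\label{eq:dens}
m([t,t+\theta i+b])\ge i\qquad\text{for all }t\in\bR,\ i\in\bN .
\end{equation}
This follows from $D^-(\Lambda,m)>1$. Indeed, if
$1<1/\theta<D^-(\Lambda,m)$, then there is $b$ such that
$m(I)\ge|I|/\theta$ for all closed intervals of length $|I|\ge b$.

\begin{prop}\label{prop:local}
Assume \eqref{eq:dens}. There are $R,C>0$ and $\eps_l\ge0$ with
$\sum_{l\ne0}\eps_l\le\frac12$, all depending only on
$g,\sigma,N,\theta,b$, such that every bounded real sequence $c$ satisfies
\begin{equation}\label{eq:local}
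|c_k|\le CM_k+\sum_{l\ne0}\eps_l|c_{k+l}|,\qquad k\in\bZ,
\end{equation}
where
$M_k=\max\{|f^{(j)}(\lambda)|:\lambda\in\Lambda\cap[k,k+R],\
0\le j<m(\lambda)\}$.
\end{prop}

\begin{proof}
The hypotheses are invariant under translation of $(\Lambda,m)$, so we may
assume $k=0$. Take $q,\rho,\eps_l$ from Proposition~\ref{prop:key}, applied
with $b+\theta n$ in place of $b$, and put $R=\sqrt q+\theta(q+n)+b$. List
the points $\lambda\in\Lambda\cap[\sqrt q,\infty)$ in increasing order,
each $m(\lambda)$ times, and let $x_1\le\dots\le x_{q+n}$ be the first
$q+n$ entries. By \eqref{eq:dens},
\[
\sqrt q\le x_i\le\sqrt q+\theta i+b\le R .
\]

Fix a real-valued $\chi\in C_c^\infty(-\sigma,\sigma)$ that equals $1$ near
$0$, and set
\[
u(x)=\sum_{\lambda\in\Lambda\cap[0,R]}\chi(x-\lambda)
\sum_{j<m(\lambda)}\frac{f^{(j)}(\lambda)}{j!}(x-\lambda)^j .
\]
The derivatives of $u$ of order at most $q+n$ are bounded by $CM_0$, and
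$f-u$ vanishes on $x_1,\dots,x_{q+n}$. By Lemma~\ref{lem:rolle}, $Lf-Lu$
vanishes on a list $y=(y_1,\dots,y_q)$ with
\[
\sqrt q\le y_i\le x_{i+n}\le\sqrt q+\theta i+(b+\theta n)\le R .
\]
Therefore $\Delta_y(\rho Lf)=\Delta_y(\rho Lu)$, and \eqref{eq:Lf} and
\eqref{eq:cont} give
\[
\Big|\sum_lc_lT_l\Big|=|\Delta_y(\rho Lf)|=|\Delta_y(\rho Lu)|\le CM_0 .
\]
The list $y$ depends on $f$, but the constant in \eqref{eq:cont} and the
bounds $|T_0|\ge1$, $|T_l|\le\eps_l$ do not depend on $y$. This proves
\eqref{eq:local}.
\end{proof}

\begin{cor}\label{cor:lower}
Assume \eqref{eq:dens}. There is $K=K(g,\sigma,N,\theta,b)$ such that
\begin{equation}\label{eq:lower}
\|c\|_p\le K\|Sf\|_p,\qquad c\in\ell^p(\bZ),\quad1\le p\le\infty .
\end{equation}
\end{cor}

\begin{proof}
Since $g$ is real-valued, we may treat the real and imaginary parts of $c$
separately. Each $\lambda$ lies in at most $R+1$ of the intervals
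$[k,k+R]$, so $\|(M_k)_k\|_p\le(R+1)\|Sf\|_p$. Taking $\ell^p$-norms in
\eqref{eq:local}, we get
\[
\|c\|_p\le C(R+1)\|Sf\|_p+\tfrac12\|c\|_p ,
\]
and the last term is finite.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:tp} and~\ref{th:sech}]
We first check the stability of the integer shifts,
\begin{equation}\label{eq:stable}
C^{-1}\|c\|_p\le\|f\|_p\le C\|c\|_p .
\end{equation}
The upper bound is in Lemma~\ref{lem:upper}. For the lower bound, apply
Corollary~\ref{cor:lower} to the sets $t+\frac12\bZ$ with $m\equiv1$,
$\sigma=\theta=\frac12$, and $b=0$. It gives
$\|c\|_p\le K\|(f(t+k/2))_k\|_p$ with $K$ independent of $t$. For
$p=\infty$ we are done. For $p<\infty$, integrate the $p$-th power over
$0\le t\le\frac12$ to obtain $\|c\|_p\le2K\|f\|_p$.

(i) If $D^-(\Lambda,m)>1$, then \eqref{eq:dens} holds. By
Lemma~\ref{lem:upper} and Corollary~\ref{cor:lower}, $\|Sf\|_p$ is
equivalent to $\|c\|_p$, and by \eqref{eq:stable} it is equivalent to
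$\|f\|_p$.

(ii) By \eqref{eq:stable}, the lower bound in \eqref{eq:samp} implies the
hypothesis of Proposition~\ref{prop:nec}. Hence $D^-(\Lambda,m)\ge1$.
\end{proof}

The proof also shows that $A$ and $B$ in \eqref{eq:samp} can be chosen to
depend only on $g,\sigma,N,\theta,b$. In particular, the same constants
work for all $p$ and for all real translates of $(\Lambda,m)$.

\section{A consequence for Gabor frames}

Because the constants are uniform under translation, the usual
periodization argument (cf.\ \cite[Theorem~2.3]{GRS18}) leads directly to
multi-window Gabor frames of the kind found in \cite[Section~6]{GRS20}.

\begin{cor}
Let $g$ and $(\Lambda,m)$ be as in Theorem~\ref{th:tp} or~\ref{th:sech},
with $D^-(\Lambda,m)>1$. Then the functions
\[
g_{\lambda,j,l}(t)=e^{2\pi ilt}g^{(j)}(t+\lambda),\qquad
\lambda\in\Lambda,\quad0\le j<m(\lambda),\quad l\in\bZ,
\]
form a frame for $L^2(\bR)$.
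\end{cor}

\begin{proof}
For $F\in L^2(\bR)$ and almost every $x$, the function
$f_x=\sum_kF(x-k)g(\cdot-k)$ belongs to $V^2(g)$. The numbers
$\langle F,g_{\lambda,j,l}\rangle$, $l\in\bZ$, are the Fourier coefficients
of the periodic function $x\mapsto f_x^{(j)}(x+\lambda)$. By Parseval's
identity,
\[
\sum_{\lambda,j,l}|\langle F,g_{\lambda,j,l}\rangle|^2
=\int_0^1\sum_{\lambda,j}|f_x^{(j)}(x+\lambda)|^2\,dx .
\]
By Lemma~\ref{lem:upper} and Corollary~\ref{cor:lower} for $x+\Lambda$, the
integrand is equivalent to $\sum_k|F(x-k)|^2$, uniformly in $x$. The
integral of this sum over $[0,1]$ is $\|F\|_2^2$.
\end{proof}

\end{document}
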